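\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{result}{Result}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{notarem}[equation]{Notation and Remarks}
\newtheorem{rep}[equation]{Highest weight vectors}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\mz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ml}{\mathcal{M}_{\operatorname{Left}}(G)}
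\newcommand{\Mn}{\mathcal{M}_{\operatorname{Nat}}(G)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Spectral Isolation and Finiteness]{Spectral Isolation and Finiteness for Naturally Reductive Metrics on Simple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a left-invariant naturally reductive metric on a compact simple Lie group is spectrally isolated among all left-invariant metrics, and that up to isometry only finitely many such metrics share a spectrum. Examples on $\SU(6k)$ show that finiteness cannot be improved to uniqueness. We also prove that the bi-invariant metric is spectrally isolated among all Riemannian metrics, which settles a conjecture of Gordon and Sutton for simple groups.
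\end{abstract}

\maketitle

\section{Introduction}

Let $\Spec(M,g)$ denote the eigenvalues, with multiplicities, of the Laplacian on functions of a closed Riemannian manifold. Metrics with the same spectrum are \emph{isospectral}. A metric $g$ is \emph{spectrally isolated} in a class of metrics if every metric of the class that is sufficiently close to $g$ and isospectral to it is isometric to it. Isolation among all metrics is known for round spheres \cite{Tanno}, flat manifolds \cite{Ku} and hyperbolic manifolds \cite{Sh}.

Let $G$ be a compact connected simple Lie group. Write $\Ml$ for its space of left-invariant metrics and $\Mn$ for the subset of naturally reductive ones. Gordon and Sutton \cite{GS} proved that each element of $\Mn$ is spectrally isolated in $\Mn$. They left two problems open.
\begin{enumerate}
\item Can isolation in $\Mn$ be strengthened to finiteness, or to uniqueness?
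\item Is the bi-invariant metric spectrally isolated among all Riemannian metrics on $G$? They conjectured that it is.
\end{enumerate}
Gordon, Schueth and Sutton \cite{GSS} showed that a bi-invariant metric on any compact Lie group is isolated in $\Ml$. Lauret \cite{La1} showed that on $\Sp(n)$ it is determined by its spectrum in $\Ml$. On $\SU(2)$ and $\SO(3)$ the same is true of every left-invariant metric \cite{La2,LSS}. On the other hand, Schueth \cite{Sch} and Proctor \cite{Pr} found non-trivial isospectral deformations in $\Ml$ for most classical groups, and such deformations occur arbitrarily near the bi-invariant metric.

We answer both questions. The first result also removes every restriction on the competing left-invariant metric in the theorem of \cite{GS}.

\begin{result}[Main Result, Theorem~\ref{thm.main}]
Let $G$ be a compact simple Lie group. Every $g\in\Mn$ is spectrally isolated in $\Ml$. Moreover, up to isometry only finitely many elements of $\Mn$ are isospectral to $g$.
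\end{result}

The deformations just mentioned show that the hypothesis on $g$ cannot be dropped. The finiteness statement is also optimal.

\begin{result}[Theorem~\ref{thm.ex}]
For each $k\ge1$ the group $\SU(6k)$ carries $k+1$ mutually isospectral, pairwise non-isometric, left-invariant naturally reductive metrics. They may be taken arbitrarily close to a bi-invariant metric.
\end{result}

\begin{result}[Theorem~\ref{thm.bi}]
A bi-invariant metric on a compact simple Lie group is spectrally isolated among all Riemannian metrics, in the $C^{2,\alpha}$ topology. The first three heat invariants suffice to isolate it.
\end{result}

The conjecture is stated in \cite{GS,GSS} for arbitrary compact Lie groups, and we do not prove it for non-simple groups. Nor do we decide whether a distant left-invariant metric that is not naturally reductive can be isospectral to an element of $\Mn$.

Finiteness comes from the compactness of all isospectral sets in $\Ml$ (Theorem~\ref{thm.cpt}). That proof uses multiplicities to limit the representations in which an eigenvalue can occur, as in \cite{La1}, and it uses the trace and volume constraints of \cite{GSS}. For a related finiteness theorem on normal homogeneous quotients, see Yu \cite{Yu1}. The subgroups behind Result~2 are due to An, Yu and Yu \cite{AYY}, who showed that they have the same dimension datum. Yu \cite{Yu2} extended this to certain homogeneous vector bundles. Result~3 follows Tanno and Kuwabara in using heat invariants. It uses Koiso's Casimir description of the Lichnerowicz Laplacian \cite{Ko} and the passage from stability to local minimization in Gursky and Viaclovsky \cite{GV}.

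Section~\ref{sec.left} treats isospectral sets in $\Ml$. Section~\ref{sec.nat} recalls the classification of naturally reductive metrics and establishes some estimates on highest weight vectors. The main result is proved in Section~\ref{sec.main}. Section~\ref{sec.ex} contains the examples, and Section~\ref{sec.bi} treats the bi-invariant metric.

\section{Isospectral Sets of Left-Invariant Metrics}\label{sec.left}

\begin{notarem}\label{nota.left}
Let $G$ be compact, connected and semisimple, and let $\la\,,\ra$ be the negative of the Killing form of $\mg$. For an orthonormal basis $e_1,\dots,e_n$ put $f_{ijk}=\la[e_i,e_j],e_k\ra$. Let $\Sym(\mg)$ be the space of symmetric endomorphisms of $\mg$.

(i) For $B\in\Sym(\mg)$ and a finite-dimensional unitary representation $\pi$, set
$$\Delta_B^\pi=-\sum_i\pi(e_i)\pi(Be_i).$$
This operator is Hermitian. If $\pi$ is irreducible, of dimension $d_\pi$, then $\Delta^\pi_I$ is a scalar $c_\pi$, the Casimir constant.

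(ii) The left-invariant metrics are $g_A=\la A^{-1}\cdot,\cdot\ra$ with $A\in\Sym(\mg)$ positive definite. By the Peter--Weyl theorem, $\Spec(G,g_A)$ consists of the eigenvalues of the $\Delta_A^\pi$, $\pi\in\widehat G$, each repeated $d_\pi$ times.

(iii) Call $B$ and $B'$ \emph{equivalent}, written $B\sim B'$, if $\Delta_B^\pi$ and $\Delta_{B'}^\pi$ have the same eigenvalues, with multiplicities, for every $\pi\in\widehat G$. Then $B+tI\sim B'+tI$ for all $t\in\R$. Endomorphisms conjugate under $\Ad(G)$ are equivalent, and if positive definite they define isometric metrics.
\end{notarem}

\begin{thm}\label{thm.cpt}
Let $G$ be compact, connected and semisimple. The set $\mathcal I$ of all $A$ for which $g_A$ has a given spectrum is a finite union of equivalence classes, each of which is compact.
\end{thm}

\begin{proof}
Let $\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues, with multiplicities $M_0,M_1,\dots$. For $B\in\Sym(\mg)$ put $m_B(\pi,r)=\dim\ker(\Delta_B^\pi-\lambda_r)$. The class of $A\in\mathcal I$ is determined by $m_A$, and
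\begin{equation}\label{eq.mult}
\sum_\pi d_\pi\, m_A(\pi,r)=M_r .
\end{equation}
As $G$ is semisimple, only finitely many $\pi$ have $d_\pi\le M_r$. So for each $r$ there are only finitely many possibilities for $m_A(\cdot,r)$.

Suppose that $A_1,A_2,\ldots\in\mathcal I$ are pairwise inequivalent. After passing to a diagonal subsequence, $m_{A_j}(\cdot,r)$ is eventually equal to some $m(\cdot,r)$ for each $r$. Then $m$ satisfies \eqref{eq.mult}. The sets
$$Z_k=\{B\in\Sym(\mg): m_B(\pi,r)\ge m(\pi,r)\text{ for all $\pi$ and all }r\le k\}$$
are defined by the vanishing of minors, so they form a decreasing chain of real algebraic sets. By Hilbert's basis theorem the chain stabilizes, say at $Z_{k_0}$. For large $j$ we have $A_j\in Z_{k_0}=\bigcap_k Z_k$. Thus $m_{A_j}\ge m$ everywhere, and \eqref{eq.mult} forces $m_{A_j}=m$ for all large $j$. This is a contradiction.

On each class $\tr A=\tr\Delta_A^{\Ad}$ is constant. So is $\det A$, since the spectrum determines the volume. The class therefore lies in a compact set of positive definite endomorphisms. It is closed because eigenvalues depend continuously on $A$.
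\end{proof}

For $B\in\Sym(\mg)$ with orthonormal eigenvectors $e_i$ and eigenvalues $b_i$, define
$$\Theta(B)=\sum_{i,j}b_ib_j\,\bigl|\pr_{\ker B}[e_i,e_j]\bigr|^2 ,$$
where $\pr$ denotes orthogonal projection.

\begin{lem}\label{lem.inv}
Equivalent endomorphisms have the same characteristic polynomial and the same value of $\Theta$.
\end{lem}

\begin{proof}
If $B\sim B'$ and $t$ is large, then $g_{B+tI}$ and $g_{B'+tI}$ are isospectral. Hence they have the same volume and the same scalar curvature. The volume determines $\det(B+tI)$. By \cite[Chapter 7]{Be}, the scalar curvature of $g_{B+tI}$ is
$$\frac12\sum_i(b_i+t)-\frac14\sum_{i,j,k}f_{ijk}^2\frac{(b_i+t)(b_j+t)}{b_k+t}.$$
This rational function of $t$ has residue $-\Theta(B)/4$ at $t=0$.
\end{proof}

\section{Naturally Reductive Metrics}\label{sec.nat}

From now on $G$ is compact, connected and simple. A homogeneous metric is \emph{naturally reductive} if some transitive group of isometries has a reductive complement $\mathfrak q$ on which all the maps $[Z,\cdot\,]_{\mathfrak q}$, $Z\in\mathfrak q$, are skew-symmetric. We use only the following classification.

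\begin{thm}[{\cite[Theorems 1 and 3]{DZ}}]\label{thm.DZ}
The metric $g_A$ is naturally reductive if and only if there is a subalgebra $\mk\subset\mg$ such that $A$ is scalar on $\mk^\perp$ and commutes with $\ad(\mk)$.
\end{thm}

\begin{dfn}
An element $\beta\in\Sym(\mg)$ is \emph{special} if $[\ad(\beta X),\beta]=0$ for all $X\in\mg$.
\end{dfn}

\begin{notarem}\label{nota.special}
(i) If $g_A\in\Mn$, then $A-aI$ is special for some eigenvalue $a$ of $A$. Indeed, take for $a$ the scalar in Theorem~\ref{thm.DZ}; if $\mk=\mg$, then $A$ is itself scalar.

(ii) Let $\beta$ be special, with image $\ml$ and kernel $\mm=\ml^\perp$. Then $\beta[X,X']=[X,\beta X']$ for $X\in\ml$. It follows that $\ml$ is a subalgebra, that $[\ml,\mm]\subset\mm$, and that the eigenspaces of $\beta$ in $\ml$ are commuting ideals of $\ml$.

(iii) Identify weights with elements of a Cartan subalgebra by means of $\la\,,\ra$, so that $X$ acts on a vector of weight $\sigma$ by $i\la\sigma,X\ra$. On an irreducible $\ml$-module with highest weight $\sigma$, the operator $\Delta_\beta$ is the scalar $\la\beta\sigma,\sigma+2\rho_\ml\ra$. Here $\rho_\ml$ is half the sum of the positive roots of $\ml$.

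(iv) Let $U_2$ be the space of elements of degree at most two in the enveloping algebra of $\mg_\C$. For $\xi\in\ml$ the operators $\ad\xi$ and $\ad(\beta\xi)$ commute. Write their joint eigenvalues on $U_2$ as $(ip,iq)$. We call $\xi$ \emph{non-resonant} if $p\ne0$ always implies $q\neq0$.
\end{notarem}

\begin{rep}\label{rep.hw}
Fix $\xi\in\mg$, with centralizer $\mz$. Write $\mg_\C=\mn^-\oplus\mz_\C\oplus\mn^+$ according to the sign of the eigenvalues of $-i\ad\xi$. The center of $\mz$ is an intersection of root hyperplanes in a Cartan subalgebra, so it is spanned by weights of $G$. Choose weights $\lambda_N$ in this center with $\lambda_N=N\xi+O(1)$. For large $N$, every root has the same sign on $\lambda_N$ as on $\xi$.

Let $\pi=\pi_N$ be the irreducible representation with highest weight $\lambda_N$, for a positive system that is non-negative on $\xi$. Let $v=v_N$ be a unit highest weight vector. Then $\mn^+$ kills $v$, the algebra $\mz$ acts on $v$ by $i\la\lambda_N,\cdot\ra$, and $v$ spans the top eigenspace of $-i\pi(\xi)$.

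Extend $\la\,,\ra$ and $B\mapsto\Delta^\pi_B$ complex linearly, put $|w|^2=\la w,\bar w\ra$, and write $(\,,)$ for Hermitian products. We drop $\pi$ from $\Delta^\pi_B$. For $X\in\mg_\C$ set $\widehat X=\pi(X)-i\la\lambda_N,X\ra$. Then $\widehat Xv=\pi(X^-)v$, where $X^-$ is the $\mn^-$-component of $X$.
\end{rep}

\begin{lem}\label{lem.hw}
Let $\beta$ be special. As $N\to\infty$ the following hold, with vectors estimated in norm.
\begin{enumerate}
\item If $[\xi,w]=ipw$ with $p<0$, then $\|\pi(w)v\|^2=N|p||w|^2+O(1)$.
\item For every complex symmetric $B$,
$$\Delta_Bv=N^2\la B\xi,\xi\ra v-2iN\,\widehat{B\xi}\,v+O(N).$$
\item If $[\ad\xi,\beta]=0$, then $\Delta_\beta v=Ev$ for some $E=E_N$.
\item If $\xi\in\ml$ is non-resonant, then $U_2v$ lies in a $\Delta_\beta$-invariant subspace on which each eigenvalue $E'\ne E$ satisfies $|E'-E|\ge\delta N$. Here $\delta>0$ is independent of $N$.
\end{enumerate}
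\end{lem}

\begin{proof}
(1) We have $\|\pi(w)v\|^2=-i\la\lambda_N,[\bar w,w]\ra$ and $\la\xi,[\bar w,w]\ra=-ip|w|^2$.

(2) Each $\pi(X)$ has norm $O(N)$, and $\widehat Xv=O(N^{1/2})$ by (1). For $w,w'\in\mn^-$ and $u=\pi(w')v$,
$$\|\pi(w)u\|^2=\|\pi([\bar w,w'])v\|^2+(\pi([w,\bar w])u,u)=O(N^2).$$
Since $\widehat X\widehat{X'}v=\pi(X^-)\pi(X'^-)v+\pi([X-X^-,X'^-])v$, we get $\widehat X\widehat{X'}v=O(N)$. Now use the identity
$$\Delta_B=\la B\lambda_N,\lambda_N\ra-2i\,\widehat{B\lambda_N}-\sum_j\widehat{e_j}\,\widehat{Be_j}.$$

(3) The operator $\Delta_\beta$ commutes with $\pi(\xi)$, so it preserves the line $\C v$.

(4) Take a Cartan subalgebra of $\ml$ containing $\xi$, with positive roots non-negative on $\xi$. It contains $\beta\xi$. The vector $v$ generates an irreducible $\ml$-module $W_0$ of highest weight $\sigma=N\xi+O(1)$. The $\ml$-module $U_2W_0$ is a quotient of $U_2\otimes W_0$. Its highest weights therefore have the form $\sigma+\nu$, where $\nu$ is one of the finitely many weights of $U_2$.

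If $\la\nu,\xi\ra=0$, the corresponding highest weight vector is a multiple of $v$. Otherwise $\la\nu,\beta\xi\ra\ne0$ by non-resonance, and by \ref{nota.special}(iii) the eigenvalue is $E+2N\la\nu,\beta\xi\ra+O(1)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec.main}

\begin{thm}\label{thm.main}
Let $G$ be a compact connected simple Lie group and let $g_A\in\Mn$.
\begin{enumerate}
\item If $g_{A'}\in\Ml$ is sufficiently close to $g_A$ and isospectral to it, then $A'$ is conjugate to $A$ under $\Ad(G)$.
\item The elements of $\Mn$ isospectral to $g_A$ form finitely many $\Ad(G)$-orbits.
\end{enumerate}
\end{thm}

The theorem will follow from the next proposition.

\begin{prop}\label{prop.rigid}
Let $\beta$ be special. Every $\beta'\sim\beta$ sufficiently close to $\beta$ is conjugate to $\beta$ under $\Ad(G)$.
\end{prop}

\begin{nota}\label{nota.B}
Suppose that the proposition fails. Then there are $\beta_j\sim\beta$, none conjugate to $\beta$, with $\beta_j\to\beta$. Replace each $\beta_j$ by its conjugate nearest to $\beta$. Write $\beta_j=\beta+\epsilon_jB_j$ with $\epsilon_j>0$ and $|B_j|=1$, and assume that $B_j\to B$. Then
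\begin{equation}\label{eq.perp}
B\ne0,\qquad B\perp[\ad z,\beta]\quad\text{for all }z\in\mg .
\end{equation}
By Lemma~\ref{lem.inv}, the $\beta_j$ lie in the orbit of $\beta$ under the orthogonal group of $\mg$. This orbit is a compact submanifold. So, along a subsequence, $\beta_j=O_j\beta O_j^{-1}$ with $O_j=\exp(\epsilon_jZ_j)$, where the $Z_j$ are skew-symmetric and converge to some $Z$. Thus $B=[Z,\beta]$. In particular $\la B\mm,\mm\ra=0$. Put
$$Y=\pr_\mm\circ Z|_\ml:\ml\to\mm .$$
We will show that $Y$ is a coboundary, and that this contradicts \eqref{eq.perp}.
\end{nota}

For an eigenvalue $E$ of $\Delta_\beta^\pi$, let $P$ be the orthogonal projection onto its eigenspace, and let $\Gamma=(\Delta_\beta-E)^{-1}(1-P)$.

\begin{lem}\label{lem.pert}
There is a $C\in\Sym(\mg)$ such that, for every $\pi\in\widehat G$ and every eigenvector $v$ of $\Delta^\pi_\beta$,
$$P\Delta_Bv=0,\qquad (\Delta_Cv,v)=(\Gamma\Delta_Bv,\Delta_Bv).$$
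\end{lem}

\begin{proof}
The kernel of $\Delta_{\beta_j}-E$ has dimension equal to the rank of $P$. For large $j$, the compression of this operator to $\ker P$ is invertible, so its Schur complement on the image of $P$ vanishes. This says that
$$P\Delta_{B_j}P=\epsilon_j\bigl(P\Delta_B\Gamma\Delta_BP+o(1)\bigr),$$
which gives the first assertion. It also shows that each linear functional $\ell_v(B')=(\Delta_{B'}v,v)$ on $\Sym(\mg)$ satisfies
$$\ell_v(B_j/\epsilon_j)\to(\Gamma\Delta_Bv,\Delta_Bv).$$
Choose finitely many $\ell_v$ that form a basis of the span of all of them. Then choose $C$ on which these take their limiting values. Linear relations among the $\ell_v$ pass to the limit, so $C$ works for every $v$.
\end{proof}

\begin{lem}\label{lem.first}
For $\xi\in\ml$ we have $B\xi=Y\beta\xi$. The image of $Y$ is orthogonal to $\mm_0=\{X\in\mm:[\ml,X]=0\}$.
\end{lem}

\begin{proof}
If $\xi\in\ml+\mm_0$, then $[\ad\xi,\beta]=0$. Lemma~\ref{lem.hw}(2),(3) and Lemma~\ref{lem.pert} give $\la B\xi,\xi\ra=0$. By polarization, $B\ml$ is orthogonal to $\ml+\mm_0$. Finally, for $\xi\in\ml$ the $\mm$-component of $B\xi=Z\beta\xi-\beta Z\xi$ is $Y\beta\xi$.
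\end{proof}

\begin{lem}\label{lem.second}
Let $\xi\in\ml$ be non-resonant. Write $B\xi=\sum y_{p,q}$, where $\ad\xi$ and $\ad(\beta\xi)$ act on $y_{p,q}\in\mm_\C$ by $ip$ and $iq$. Then
$$-\la C\xi,\xi\ra=\sum_{p\ne0}\frac pq\,|y_{p,q}|^2 .$$
\end{lem}

\begin{proof}
Take $v=v_N$ as in \ref{rep.hw}. Since $\la B\xi,\xi\ra=0$, Lemma~\ref{lem.hw}(2) gives
\begin{equation}\label{eq.Bv}
\Delta_Bv=-2iN\sum_{p<0}\pi(y_{p,q})v+O(N).
\end{equation}
Let $w=y_{p,q}$ with $p<0$, and let $B'=[\ad w,\beta]$. Then $[\pi(w),\Delta_\beta]=\Delta_{B'}$. As $[w,\xi]\in\mm_\C$, we have $B'\xi=[w,\beta\xi]=-iqw$, which is orthogonal to $\xi$. Applying Lemma~\ref{lem.hw}(2) to $B'$ yields
$$(\Delta_\beta-E)\pi(w)v=-\Delta_{B'}v=2Nq\,\pi(w)v+O(N).$$
Set $u=-i\sum_{p<0}q^{-1}\pi(y_{p,q})v$, so that $u=O(N^{1/2})$. Then
$$\Delta_Bv=(\Delta_\beta-E)u+r,\qquad r\in U_2v,\quad r=O(N).$$
By Lemma~\ref{lem.hw}(4), $\Gamma r=O(1)$. Also $P\Delta_Bv=0$ and $\Delta_Bv=O(N^{3/2})$. Hence
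$$(\Gamma\Delta_Bv,\Delta_Bv)=(u,\Delta_Bv)+O(N^{3/2})=-2N^2\sum_{p<0}\frac pq|y_{p,q}|^2+O(N^{3/2}).$$
The last step uses \eqref{eq.Bv}, Lemma~\ref{lem.hw}(1), and the orthogonality of the vectors $\pi(y_{p,q})v$.

On the other hand, $(\Delta_Cv,v)=N^2\la C\xi,\xi\ra+O(N^{3/2})$. Compare the two expressions using Lemma~\ref{lem.pert}, and note that $y_{-p,-q}=\overline{y_{p,q}}$.
\end{proof}

For $\xi,\eta\in\ml$ put $dY(\xi,\eta)=[\xi,Y\eta]-[\eta,Y\xi]-Y[\xi,\eta]$.

\begin{lem}\label{lem.cocycle}
We have $dY=0$.
\end{lem}

\begin{proof}
First let $\xi_1,\xi_2\in\ml$ be eigenvectors of $\beta$ with eigenvalues $b_1\ne b_2$. These vectors commute. Decompose $Y\xi_1=\sum y^1_m$ and $Y\xi_2=\sum y^2_m$ according to the joint eigenvalues $(im_1,im_2)$ of $\ad\xi_1$ and $\ad\xi_2$. For all but finitely many $t$, Lemma~\ref{lem.second} applies to $\xi_1+t\xi_2$ and gives
\begin{equation}\label{eq.rat}
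-\la C(\xi_1+t\xi_2),\xi_1+t\xi_2\ra=\sum_{m\ne0}\frac{m_1+tm_2}{b_1m_1+tb_2m_2}\,\bigl|b_1y^1_m+tb_2y^2_m\bigr|^2 .
\end{equation}
The left side is a polynomial in $t$.

Suppose that $m_1m_2\ne0$. The fraction then has a pole at $t=-b_1m_1/(b_2m_2)$, because $b_1\ne b_2$. All terms whose fraction has this pole have proportional $m$, and hence the same fraction. So their residues cannot cancel, and each $b_1y^1_m+tb_2y^2_m$ vanishes at the pole. That is,
\begin{equation}\label{eq.m}
m_2y^1_m=m_1y^2_m .
\end{equation}
Next let $t\to0$ in \eqref{eq.rat}. We obtain
$$-\la C\xi_1,\xi_1\ra=b_1\sum_{m_1\ne0}|y^1_m|^2+\frac{b_1^2}{b_2}\sum_{m_1=0,\ m_2\neq0}|y_m^1|^2 .$$
But $\xi_1$ is itself non-resonant, and Lemma~\ref{lem.second} applied to $\xi_1$ gives this formula without the second sum. So \eqref{eq.m} holds when $m_1=0$, and by symmetry when $m_2=0$. Therefore $dY(\xi_1,\xi_2)=0$.

Now let $e_a$ be an orthonormal basis of $\ml$ with $\beta e_a=b_ae_a$. Since $\ml$ is a subalgebra, $\Theta(\beta)=0$. By Lemma~\ref{lem.inv},
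$$0=\Theta(\beta_j)=\sum_{a,c}b_ab_c\,\bigl|\pr_\mm O_j^{-1}[O_je_a,O_je_c]\bigr|^2 .$$
Divide by $\epsilon_j^2$ and pass to the limit to get $\sum b_ab_c|dY(e_a,e_c)|^2=0$. The terms with $b_a\ne b_c$ vanish by the first part. The others have positive coefficients, so they vanish as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.rigid}]
By Lemmas~\ref{lem.first} and~\ref{lem.cocycle}, $Y$ is a cocycle of $\ml$ with values in $\mm\cap\mm_0^\perp$. The Casimir operator of $\ml$ is invertible on this module, so its first cohomology vanishes. Thus $Y\xi=[z,\xi]$ for some $z\in\mm$. For $\xi\in\ml$ we get
$$[\ad z,\beta]\xi=[z,\beta\xi]=B\xi .$$
Both $B$ and $[\ad z,\beta]$ are symmetric and vanish as forms on $\mm\times\mm$. Hence they are equal, contradicting \eqref{eq.perp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\mathcal I$ be the isospectral set of $A$. Let $\mathcal N\subset\mathcal I$ consist of those $A'$ for which $A'-aI$ is special for some eigenvalue $a$ of $A'$. This set is closed in $\mathcal I$, hence compact by Theorem~\ref{thm.cpt}. It contains all the naturally reductive elements of $\mathcal I$ by \ref{nota.special}(i).

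By Theorem~\ref{thm.cpt}, each equivalence class is open in $\mathcal I$. Proposition~\ref{prop.rigid} and \ref{nota.left}(iii) then show that the $\Ad(G)$-orbit of each element of $\mathcal N$ is open in $\mathcal I$. This proves (1). Finitely many of these open orbits cover the compact set $\mathcal N$, which proves (2).
\end{proof}

\section{Isospectral Naturally Reductive Metrics}\label{sec.ex}

\begin{nota}
Following \cite{AYY}, consider two subgroups of $\SU(6)$. The first is $K_1=\{\diag(u,\bar u):u\in\operatorname{U}(3)\}$. The second is $K_2\cong\SO(4)\times\SU(2)$. Here $\SO(4)$ acts on the coordinates $w_1,w_2,w_4,w_5$ of $\C^6$, preserving $w_1w_4+w_2w_5$, and $\SU(2)$ acts on $w_3,w_6$. Both have the maximal torus
$$T=\{\diag(z_1,z_2,z_3,\bar z_1,\bar z_2,\bar z_3)\},$$
whose weight lattice we identify with $\Z^3$.

For $0\le j\le k$, let $\mk^{(j)}\subset\su(6k)$ be the block diagonal sum of $j$ copies of $\mk_1$ and $k-j$ copies of $\mk_2$.
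\end{nota}

\begin{thm}\label{thm.ex}
Let $b>-1$, $b\neq0$, and put $A_j=I+b\pr_{\mk^{(j)}}$. The metrics $g_{A_0},\dots,g_{A_k}$ on $\SU(6k)$ are naturally reductive, mutually isospectral and pairwise non-isometric.
\end{thm}

\begin{lem}\label{lem.ex}
In $\Sym(\su(6))$ we have $\pr_{\mk_1}\sim\pr_{\mk_2}$.
\end{lem}

\begin{proof}
The half-sums of positive roots of $K_1$ and $K_2$ are $\rho_1=(1,0,-1)$ and $\rho_2=(1,0,1)$. The irreducible representation of $K_i$ with highest weight $\nu-\rho_i$ has dimension $D_i(\nu)$, where
$$D_1(\nu)=\tfrac12(\nu_1-\nu_2)(\nu_1-\nu_3)(\nu_2-\nu_3),\qquad D_2(\nu)=(\nu_1^2-\nu_2^2)\nu_3 .$$
On it, $\Delta_{\pr_{\mk_i}}$ is the scalar $\kappa(|\nu|^2-2)$, with the same constant $\kappa$ for $i=1,2$.

Let $\pi$ be a representation of $\SU(6)$, and let $m(\mu)$ be the multiplicity of the $T$-weight $\mu$ in $\pi$. The function $m$ is invariant under signed permutations, since these are induced by the normalizer of $T$ in $\SU(6)$. For any function $F$, Weyl's character formula gives
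$$\tr F\bigl(\Delta^\pi_{\pr_{\mk_i}}\bigr)=\sum_{\nu\in\Z^3}m(\nu-\rho_i)\,D_i(\nu)\,F\bigl(\kappa(|\nu|^2-2)\bigr).$$
To see this, multiply the character of $\pi|_T$ by the Weyl denominator of $K_i$ and apply the functional $e^\nu\mapsto D_i(\nu)F(\kappa(|\nu|^2-2))$.

In the sum for $i=1$, replace $\nu_3$ by $-\nu_3$. This turns $\rho_1$ into $\rho_2$, and $D_1$ into $\frac12(\nu_1-\nu_2)(\nu_1+\nu_3)(\nu_2+\nu_3)$. Both $m(\nu-\rho_2)$ and $|\nu|$ are invariant under the group generated by $\nu_2\mapsto-\nu_2$ and $\nu_1\leftrightarrow\nu_3$. Over this group, the last polynomial and $D_2$ have the same average, namely $\frac12(\nu_1+\nu_3)(\nu_1\nu_3-\nu_2^2)$. So the two traces agree for every $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ex}]
The metrics are naturally reductive by Theorem~\ref{thm.DZ}. Restrict a representation of $\SU(6k)$ to $\SU(6)^k$ and decompose it into tensor products. Applying Lemma~\ref{lem.ex} to each factor shows that the $\pr_{\mk^{(j)}}$ are equivalent. Hence so are the $A_j$, and the metrics are isospectral.

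For a left-invariant metric on a compact simple group, the identity component of the isometry group consists of products of left and right translations \cite{OT}. The isometry algebra of $g_{A_j}$ is therefore the direct sum of $\su(6k)$ and the normalizer of $\mk^{(j)}$. This normalizer is the sum of $\mk^{(j)}$ and its centralizer. The centralizer is abelian because $\C^{6k}$ is a multiplicity-free $\mk^{(j)}$-module. So the isometry algebra has exactly $j$ ideals isomorphic to $\su(3)$.
\end{proof}

\section{The Bi-Invariant Metric among All Metrics}\label{sec.bi}

For a Riemannian metric $g$ on $G$, let $s$ be its scalar curvature, let $\bar s$ be the mean of $s$, and put $Q=|R|^2-|\Ric|^2$. The first three heat invariants are
$$a_0=\operatorname{vol}(g),\qquad a_1=\frac16\int s,\qquad a_2=\frac1{360}\int(5s^2+2Q).$$
Thus
$$\F(g)=\int Q+\frac52\int(s-\bar s)^2=180a_2-90\,\frac{a_1^2}{a_0}$$
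is a spectral invariant. Every bi-invariant metric is a multiple of $g_0=g_I$, so it suffices to consider $g_0$.

\begin{thm}\label{thm.bi}
Let $G$ be a compact connected simple Lie group, and let $0<\alpha<1$. Then $\F(g_0)=0$. On some $C^{2,\alpha}$-neighborhood of $g_0$ we have $\F\ge0$, with equality only at metrics isometric to multiples of $g_0$. Consequently, a metric in this neighborhood with the same $a_0,a_1,a_2$ as $g_0$ is isometric to $g_0$.
\end{thm}

If $n=\dim G=3$, then $Q=3|\Ric-\frac s3g|^2$, and the theorem is the classical characterization of constant curvature on $S^3$ and $\R P^3$. We assume from now on that $n\ge8$.

\begin{notarem}\label{nota.bi}
We use the left-invariant frame $e_i$ and sum over repeated indices. We write $(\,,)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\Delta\ge0$ for the Laplacian.

(i) For $g_0$ we have $f_{ijk}f_{ijl}=\delta_{kl}$ and $R_{ijkl}=\frac14f_{ijm}f_{klm}$. Hence $\Ric=\frac14g_0$, and $\check R_{pq}:=R_{pijk}R_{qijk}$ equals $\frac1{16}g_0$. In particular $Q=0$ and $\F(g_0)=0$.

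(ii) On symmetric $2$-tensors define the parallel operator
$$(Sh)_{ik}=4R_{ijkl}h_{jl}.$$
As a matrix, $Sh=-\ad(e_m)\,h\,\ad(e_m)$. The Casimir operator of $S^2\mg$ is thus $2-2S$, so $S\le1$. The tensor $h_{im}f_{mjk}+h_{jm}f_{imk}+h_{km}f_{ijm}$ has squared length $3|h|^2+6\la Sh,h\ra$, so $S\ge-\frac12$.

(iii) Complex symmetric $2$-tensors decompose as $\bigoplus_\pi V_\pi^*\otimes V_\pi\otimes S^2\mg_\C$. Left translations act on $V_\pi^*$ and right translations act on $V_\pi\otimes S^2\mg_\C$. The $(G\times G)$-isotypic component of $V_\pi^*\otimes V_{\pi'}$ is the space of tensors of \emph{type} $(\pi,\pi')$. Its multiplicity is $\dim\Hom_G(V_{\pi'},V_\pi\otimes S^2\mg_\C)$. A tensor $\phi g_0$ can only have type $(\pi,\pi)$, and then $\Delta\phi=c_\pi\phi$.

(iv) Let $L=\nabla^*\nabla-\frac12S$. In the left trivialization $\nabla_X=X+\frac12\ad X$, and
$$(X+\tfrac12\ad X)^2=\tfrac12X^2+\tfrac12(X+\ad X)^2-\tfrac14(\ad X)^2 .$$
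So on tensors of type $(\pi,\pi')$,
\begin{equation}\label{eq.L}
L=\tfrac12(c_\pi+c_{\pi'}-1).
\end{equation}

(v) A tensor is \emph{TT} if it is trace-free and divergence-free. TT tensors are $L^2$-orthogonal to every $\phi g_0$ and every $\nabla^2\phi$. If $\Delta\phi=c\phi$, Bochner's formula gives $\|\nabla^2\phi\|^2=c(c-\frac14)\|\phi\|^2$.
\end{notarem}

\begin{lem}\label{lem.small}
Let $\pi$ and $\pi'$ be non-trivial irreducible representations.
\begin{enumerate}
\item We have $c_\pi\ge\frac5{12}$.
\item If $c_\pi<\frac23$, then $(Sk,\nabla^2\phi)=0$ for all TT tensors $k$ and all matrix coefficients $\phi$ of $\pi$.
\item If $c_\pi+c_{\pi'}\le1$, there is no non-zero TT tensor of type $(\pi,\pi')$.
\end{enumerate}
\end{lem}

\begin{proof}
The Casimir constant $\la\lambda,\lambda+2\rho\ra$ is superadditive in the highest weight $\lambda$. Evaluating it on the fundamental weights gives the complete list of non-trivial representations with $c_\pi<\frac23$:
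$$\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
\mg&V_\pi&c_\pi\\ \hline
\su(m),\ m\ge3&\C^m\text{ and its dual}&(m^2-1)/(2m^2)\\
\spp(m),\ m\ge2&\C^{2m}&(2m+1)/(4m+4)\\
\so(m),\ m\ge6&\C^m&(m-1)/(2m-4)\\
\so(7),\ \so(8),\ \so(9)&\text{spin or half-spin}&21/40,\ 7/12,\ 9/14\\
\mg_2&\C^7&1/2
\end{array}$$
(The least values for $\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$ are $\frac23,\frac{13}{18},\frac{19}{24},1$.) This proves (1).

(2) Define the equivariant map $J:S^2\mg_\C\to\End V_\pi$ by $J(k)=k_{ij}\pi(e_i)\pi(e_j)$. Since $\mg$ is simple, the trace-free part of $S^2\mg_\C$ contains no invariants. Its image under $J$ lies in a single irreducible module. In the five rows of the table this module is, respectively, the adjoint module, $\Lambda^2_0\C^{2m}$, $S^2_0\C^m$, the image of the $4$-forms under Clifford multiplication, and $S^2_0\C^7$.

As $2-2S$ is the Casimir operator, there is a constant $\mu$ with $J(Sk)=\mu J(k)$ for all trace-free $k$. If $\phi(x)=\ell(\pi(x)v)$ with $\ell\in V_\pi^*$, then $k_{ij}\nabla_i\nabla_j\phi(x)=\ell(\pi(x)J(k)v)$. Hence $(Sk,\nabla^2\phi)=\mu(k,\nabla^2\phi)=0$.

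(3) Both constants are at most $\frac7{12}$, and one of them is at most $\frac12$. So $\mg$ is $\su(m)$, $\spp(m)$ or $\mg_2$, and both representations come from the corresponding row of the table. If the type occurs at all, then $\pi$ and $\pi'$ have the same central character, so $\pi=\pi'$.

In each case $\dim\Hom_G(\End V_\pi,S^2\mg_\C)=2$. Indeed, the only common constituents are the trivial module and the module named in (2), and each occurs once on both sides. The maps $\phi\mapsto\phi g_0$ and $\phi\mapsto\nabla^2\phi$ are linearly independent, because $c_\pi(c_\pi-\frac14)>c_\pi^2/n$. Their images therefore span the type, and these images are orthogonal to TT tensors.
\end{proof}

For a symmetric tensor $h$ put $(\curl h)_{mi}=f_{klm}\nabla_kh_{li}$. Set
$$d=n-4,\qquad q(c)=\tfrac92(c-\tfrac5{12})(c-\tfrac16).$$

\begin{lem}\label{lem.hess}
The metric $g_0$ is a critical point of $\F$. Let $H$ be the Hessian of $\F$ at $g_0$. Let $h$ be TT, and let $\Delta\phi=c\phi$ with $c\ge\frac5{12}$. Then
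\begin{align}
H(h,h)&=\tfrac12\bigl((3L+S+\tfrac32)Lh,h\bigr)+\tfrac18\bigl((1+S)h,h\bigr)-\|\curl h\|^2,\label{eq.TT}\\
H(h,h)&\ge\tfrac12\bigl((3L+S+\tfrac12)Lh,h\bigr),\label{eq.TT2}\\
H(h,\phi g_0)&=-\tfrac d2\,(Sh,\nabla^2\phi),\label{eq.cross}\\
H(\phi g_0,\phi g_0)&\ge\bigl(d^2q(c)+5(3c-1)^2\bigr)\|\phi\|^2 .\label{eq.conf}
\end{align}
\end{lem}

\begin{proof}
Berger's variational formulas \cite[Chapter 4]{Be} give the gradient of $\int Q$ at any metric $g$:
$$\mathcal G=3\nabla^*\nabla\Ric+\nabla^2s-\tfrac12(\Delta s)g-2\check R-2\mathring R(\Ric)+4\Ric^2+\tfrac12Qg .$$
Here $(\mathring Rh)_{ik}=R_{ijkl}h_{jl}$. By \ref{nota.bi}(i), $\mathcal G$ vanishes at $g_0$, so $g_0$ is critical for $\F$. Let a dot denote the variation in a direction $h$. The second term of $\F$ contributes $5\|\dot s-\dot{\bar s}\|^2$ to $H(h,h)$. We use the standard formulas
\begin{align*}
\dot s&=\Delta\tr h+\nabla_i\nabla_jh_{ij}-\tfrac14\tr h,\\
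\dot R_{ijkl}&=\tfrac12(R_{ijml}h_{mk}+R_{ijkm}h_{ml})\\
&\qquad-\tfrac12(\nabla_i\nabla_kh_{jl}-\nabla_i\nabla_lh_{jk}-\nabla_j\nabla_kh_{il}+\nabla_j\nabla_lh_{ik}).
\end{align*}

\emph{TT directions.} Put $\mathcal E=\Ric-\frac14g$. For TT $h$ we have $\dot s=0$ and $\dot{\mathcal E}=\frac12Lh$. Moreover
$$-2\mathring R(\Ric)+4\Ric^2=\tfrac18g+\tfrac32\mathcal E-2\mathring R\mathcal E+4\mathcal E^2 .$$
Since $3\nabla^*\nabla-2\mathring R=3L+S$ at $g_0$, it follows that
\begin{equation}\label{eq.H1}
H(h,h)=\tfrac12\bigl((3L+S+\tfrac32)Lh,h\bigr)-2(\dot{\check R},h)+\tfrac18\|h\|^2 .
\end{equation}
The expression for $R$ in \ref{nota.bi}(i) gives
$$R_{pijk}R_{qljk}h_{pq}h_{il}=\tfrac1{16}\la Sh,h\ra,\qquad R_{pijk}R_{qilk}h_{pq}h_{jl}=\tfrac1{16}|Sh|^2 .$$
Varying the two curvature tensors and the three inverse metrics in $\check R$, we find
$$(\dot{\check R},h)=2\int\dot R_{ijkl}R_{qjkl}h_{iq}-\tfrac1{16}(Sh,h)-\tfrac18\|Sh\|^2,$$
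where
$$\int\dot R_{ijkl}R_{qjkl}h_{iq}=\tfrac1{16}\|Sh\|^2-\int(\nabla_i\nabla_kh_{jl}-\nabla_j\nabla_kh_{il})R_{qjkl}h_{iq}.$$
Integrate by parts, using $\nabla R=0$. The term with $\nabla_i\nabla_kh_{jl}$ vanishes because $h$ is divergence-free. The other contributes $R_{jqkl}\nabla_jh_{qi}\nabla_kh_{li}=\frac14|\curl h|^2$. Thus
$$(\dot{\check R},h)=\tfrac12\|\curl h\|^2-\tfrac1{16}(Sh,h),$$
and \eqref{eq.TT} follows from \eqref{eq.H1}.

Let $\psi_{kli}=\nabla_kh_{li}-\nabla_lh_{ki}$, so that $(\curl h)_{mi}=\frac12f_{klm}\psi_{kli}$. The matrices $(f_{klm})_{k,l}$, $m=1,\dots,n$, are orthonormal. Bessel's inequality therefore gives $|\curl h|^2\le\frac14|\psi|^2$. By the Ricci identity, $\nabla_k\nabla_lh_{ki}=\frac14(h-Sh)_{li}$. Hence
$$\|\curl h\|^2\le\tfrac12\|\nabla h\|^2+\tfrac18\bigl((1-S)h,h\bigr)=\tfrac12(Lh,h)+\tfrac18\bigl((1+S)h,h\bigr).$$
This proves \eqref{eq.TT2}.

\emph{Conformal directions.} At every metric $\tr_g\mathcal G=\frac d2(Q-\Delta s)$. Since $\phi$ has mean zero, for an arbitrary $h$ we get
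$$H(h,\phi g_0)=\frac d2\int\phi\,(\dot Q-\Delta\dot s)+5\sigma\int\phi\,\dot s .$$
Here $\sigma=(n-1)c-\frac n4$, so that $\sigma\phi$ is the variation of $s$ in the direction $\phi g_0$. The variation of $|\Ric|^2$ is $\frac12\dot s$, and the formula for $\dot R$ gives
$$\dot Q=-\tfrac18\tr h-\nabla_i\nabla_k(Sh)_{ik}-\tfrac12\dot s .$$
For TT $h$ this yields \eqref{eq.cross}. For $h=\phi g_0$ we have $Sh=h$ and $\dot Q=-\frac{d+1}2c\phi$. Since $\sigma=d(c-\frac14)+3c-1$,
\begin{align*}
\frac{H(\phi g_0,\phi g_0)}{\|\phi\|^2}&=5\sigma^2-\frac d2\,c\Bigl(\sigma+\frac{d+1}2\Bigr)\\
&=d^2q(c)+d\Bigl(\frac{57}2c^2-\frac{69}4c+\frac52\Bigr)+5(3c-1)^2 .
\end{align*}
The middle term is positive for $c\ge\frac5{12}$, which proves \eqref{eq.conf}.
\end{proof}

Let $\mathcal S$ be the space of tensors $k+\phi g_0$ of Sobolev class $W^{2,2}$ with $k$ TT and $\int\phi=0$.

\begin{prop}\label{prop.coercive}
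There is a $\kappa>0$ such that $H(h,h)\ge\kappa\|h\|^2_{W^{2,2}}$ for all $h\in\mathcal S$.
\end{prop}

\begin{proof}
Extend $H$ to a Hermitian form. It is invariant under $G\times G$, so distinct types are $H$-orthogonal. Let $h=k+\phi g_0\in\mathcal S$ be non-zero and of type $(\pi,\pi')$. Let $e$ be the value \eqref{eq.L} of $L$ on this type. We first show that $H(h,h)>0$.

If $e>0$, then \eqref{eq.TT2} and $S\ge-\frac12$ give
\begin{equation}\label{eq.pos}
H(k,k)\ge\tfrac32e^2\|k\|^2 .
\end{equation}
If $e\le0$ and $k\ne0$, then $\pi$ or $\pi'$ is trivial by Lemma~\ref{lem.small}(3). Inversion is an isometry that interchanges left and right translations, so we may assume that $k$ is left-invariant. As $k$ is trace-free, $\pi'$ is non-trivial. With $c=c_{\pi'}$ we have $Sk=(1-\frac c2)k$, $Lk=\frac12(c-1)k$, and
$$\curl k=\tfrac12\ad(e_m)[\ad(e_m),k]=\tfrac12(S-1)k=-\tfrac c4k .$$
Then \eqref{eq.TT} gives $H(k,k)=\frac1{16}c(3c-1)\|k\|^2$, which is positive since $c\ge\frac5{12}$. Thus $H$ is positive definite on the TT tensors of each type.

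Now suppose that $\phi\ne0$. Then $\pi=\pi'$ is non-trivial, and $e=c-\frac12$ with $c=c_\pi$. If $c<\frac23$, the cross term \eqref{eq.cross} vanishes by Lemma~\ref{lem.small}(2). So $H(h,h)>0$ by \eqref{eq.conf}.

Let $c\ge\frac23$, so that $e\ge\frac16$. Since $-\frac12\le S\le1$, we have $1+S\ge2S^2$. By \eqref{eq.TT2},
$$H(k,k)\ge\tfrac e2\bigl((1+S)k,k\bigr)\ge e\|Sk\|^2 .$$
Combining this with \eqref{eq.cross}, \eqref{eq.conf} and Bochner's formula gives
$$H(h,h)>e\|Sk\|^2-d\sqrt{c(c-\tfrac14)}\,\|Sk\|\,\|\phi\|+d^2q(c)\|\phi\|^2 .$$
The right side is non-negative. Indeed $c-\frac12\ge\frac c4$ and $c-\frac5{12}\ge\frac14$, so
$$4e\,q(c)=18(c-\tfrac12)(c-\tfrac5{12})(c-\tfrac16)\ge c(c-\tfrac14).$$
This completes the proof of positivity on each type.

As $e\to\infty$, the lower bounds \eqref{eq.pos} and \eqref{eq.conf} grow like $e^2$, while the cross term is $O(e)\|k\|\|\phi\|$. Only finitely many types have $e$ below a given bound, and each is finite-dimensional. Hence $H(h,h)\ge\kappa'(\|h\|^2+\|Lh\|^2)$ on $\mathcal S$ for some $\kappa'>0$. The proposition follows because $L$ is elliptic.
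\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bi}]
We use the version of the Ebin--Palais slice theorem in \cite[Section 2]{GV}. It states that if $g$ is sufficiently $C^{2,\alpha}$-close to $g_0$, then there are a $C^{3,\alpha}$ diffeomorphism $\varphi$ and a number $t>0$ such that $h=t\varphi^*g-g_0$ satisfies
$$\operatorname{div}h=\tfrac1n\nabla\tr h,\qquad \int\tr h=0 .$$
Moreover $\|h\|_{C^2}\to0$ as $g\to g_0$. The two displayed conditions say that $h\in\mathcal S$.

The functional $\F$ is a smooth function of integrals whose integrands depend smoothly on the $2$-jet of the metric. Taylor's formula gives
$$t^{n/2-2}\F(g)=\F(g_0+h)=\tfrac12H(h,h)+O\bigl(\|h\|_{C^2}\|h\|^2_{W^{2,2}}\bigr).$$
By Proposition~\ref{prop.coercive}, this is at least $\frac\kappa4\|h\|^2_{W^{2,2}}$ when $g$ is close enough to $g_0$. So $\F(g)\ge0$, and equality forces $t\varphi^*g=g_0$. If $g$ has the same $a_0,a_1,a_2$ as $g_0$, then $\F(g)=0$, and equality of the volumes gives $t=1$.
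\end{proof}

\end{document}
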